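\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title{Lie algebraic characterization of supermanifolds\\ through the Euler vector field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Grabowski, Kotov and Poncin showed that, apart from two low dimensions, every
isomorphism between the Lie superalgebras of vector fields of two smooth
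supermanifolds comes from a diffeomorphism. We give a short proof. Its main
point is that an isomorphism carries an Euler vector field to an Euler vector
field, as one sees from the solvable radical of the even part and two
eigenvalues. The proof does not use the classical Pursell--Shanks theorem, and
it also covers the low rank cases.
\end{abstract}

\section{Introduction}

The problem of {\it recovering a space from an algebra} has a long history.
Gel'fand and Kolmogoroff \cite{GK} solved it for compact spaces and their rings
of continuous functions, and the analogous result holds for smooth functions on
manifolds \cite{Gra05,Mrc}. A harder version starts from a Lie algebra, where no
multiplication of functions is given. Pursell and Shanks \cite{PS} proved that
a manifold is determined by its compactly supported vector fields. Amemiya
\cite{Ame} and Grabowski \cite{Gra78} dealt with the algebra of all vector
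fields, and related results for vector bundles are found in \cite{Lec,LLZ}.

The {\it super version} is due to Grabowski, Kotov and Poncin \cite{GKP1}, who
later applied it to first-order differential operators \cite{GKP2}. It says
that isomorphisms of Lie superalgebras of vector fields are induced by
diffeomorphisms, except in dimensions $1|1$ and $0|2$. Their proof, the only one
we know of, first finds the maximal ideal of even fields acting nilpotently. It
then shows, using surjectivity of the brackets between homogeneous components,
that this ideal generates a canonical filtration. The induced isomorphism of the
associated graded algebras is analysed by means of the classical
Pursell--Shanks theorem. Finally, what was lost in passing to the graded
algebras is recovered order by order as a product of exponentials.\medskip

In this note we follow a single element instead, the Euler vector field $\e$.
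It lies in the solvable radical of the even part, and this forces its image
under an isomorphism to be $\la\e$ plus terms of higher degree. The eigenvalues
in degrees $-1$ and $2$ give $\la=1$. The image is therefore the Euler field of
another splitting, and for that splitting the isomorphism is itself graded. We
thus need no canonical filtration, no surjectivity of brackets, no associated
graded algebra and no exponentials. The classical theorem drops out too, because
the product of functions on the body can be read off from the action of the
radical on fields of degree $-1$.

Several ingredients are borrowed. From \cite{GKP1} we take the identity
$[v,f\e]=fv$, the induction on the degree in Lemma~\ref{rigid}, and the plan of
examining an ideal first on the body and then in the fibres. The computation
with $[X,fX]$ in Proposition~\ref{radical} is of a kind familiar from
\cite{Ame,Gra78}. Lemma~\ref{straight} is Koszul's splitting argument
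\cite{Kos}; see also \cite{Vis,Bet}. We include proofs of all of these.\medskip

Section 2 fixes the notation and computes the radical. Section 3 treats graded
isomorphisms. The main theorem is proved in Section 4.1, and Section 4.2, which
is not needed for it, settles the remaining dimensions.

\section{Supervector fields and their radical}

Manifolds are Hausdorff, second countable and of pure dimension, but need not be
connected. Isomorphisms of Lie superalgebras are $\R$-linear and preserve
parity; no continuity is assumed. Until the final corollary all supermanifolds
have positive odd dimension. We use two standard geometric facts.

\begin{itemize}
\item[(F1)] A smooth supermanifold of dimension $s|r$ with body $M$ is
diffeomorphic to $\Pi V$ for some vector bundle $V\to M$ of rank $r$
\cite{Gaw,Bat}. Here $\Pi V$ has the sections of $\Lambda^\bullet V^*$ as its
functions.
\item[(F2)] An algebra isomorphism $\alpha\colon C^\infty(M)\to C^\infty(N)$ has
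the form $f\mapsto f\circ h^{-1}$ for a diffeomorphism $h\colon M\to N$. If
$V\to M$ and $W\to N$ are vector bundles, a linear bijection
$L\colon\Gamma(V)\to\Gamma(W)$ with $L(fv)=\alpha(f)L(v)$ is induced by a bundle
isomorphism covering $h$ \cite{Nes}.
\end{itemize}

Let $\cM=\Pi V$, and put $\cA^k=\Gamma(\Lambda^kV^*)$, $\cA=\bigoplus_k\cA^k$ and
$A=\cA^0=C^\infty(M)$. The vector fields on $\cM$, that is, the superderivations
of $\cA$, form a Lie superalgebra $\g=\g_{\bar0}\oplus\g_{\bar1}$. In local
coordinates $(x^i,\xi^a)$ with $\xi^a\in\cA^1$, the {\it Euler field} is
$\e=\sum_a\xi^a\partial_{\xi^a}$. It acts on $\cA^k$ as multiplication by $k$.
Counting the $\xi$'s in the local expression of a vector field gives
\[
 \g=\g^{-1}\oplus\g^0\oplus\dots\oplus\g^r,\qquad
 \g^k=\{X\in\g:[\e,X]=kX\},
\]
where $\g^k$ has the parity of $k$. The space $\g^{-1}$ is $\Gamma(V)$, acting by
contractions. The Leibniz rule gives
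\begin{equation}\label{bracket}
 [f\e,X]=kfX-X(f)\,\e\qquad(f\in A,\ X\in\g^k),
\end{equation}
and in particular
\begin{equation}\label{mult}
 [v,f\e]=fv\qquad(f\in A,\ v\in\g^{-1}).
\end{equation}
We write $\n=\g^2\oplus\g^4\oplus\cdots$, so that $\g_{\bar0}=\g^0\oplus\n$.

\begin{proposition}\label{radical}
The largest solvable ideal, or radical, of $\g_{\bar0}$ is $A\e\oplus\n$.
\end{proposition}

\begin{proof}
The space $\n$ is a nilpotent ideal with quotient $\g^0$, and $A\e$ is an abelian
ideal of $\g^0$ by \eqref{bracket}. It remains to show that every solvable ideal
$I$ of $\g^0$ lies in $A\e$.

Restriction to $A$ is an $A$-linear homomorphism $\rho$ from $\g^0$ to the vector
fields on $M$. If $\rho(I)\neq0$, the last nonzero term $K$ of its derived series
is an abelian ideal of $\rho(\g^0)$. For $X\in K$ and $f\in A$ we then have
\[
 X^2(f)\,X=[X,[X,fX]]=0 .
\]
Replacing $f$ by $f^2$ gives $X(f)^2X=0$, hence $X(f)^3=0$. So $X=0$, a
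contradiction.

Thus $I$ lies in $\ker\rho=\Gamma(\operatorname{End}V^*)$, where the bracket is
pointwise and $\e$ is the identity. The values of $I$ at any point form a
solvable ideal of $\mathfrak{gl}_r(\R)$, so they are scalars. Hence
$I\subset A\e$.
\end{proof}

\begin{lemma}\label{rigid}
An automorphism $\theta$ of $\g$ that fixes $\g^{-1}$ pointwise is the identity.
\end{lemma}

\begin{proof}
A field $Z$ commuting with $\g^{-1}$ lies in $\g^{-1}$. Indeed, in a chart $Z$
commutes with all $\partial_{\xi^a}$, so its coefficients depend on $x$ only, and
$0=[Z,x^i\partial_{\xi^1}]=Z(x^i)\partial_{\xi^1}$ shows that it has no
$\partial_{x^i}$ terms.

The even field $\theta\e-\e$ commutes with $\g^{-1}$, so it vanishes, and $\theta$
preserves degrees. Suppose that $\theta$ fixes $\g^{k-1}$ pointwise, with
$k\ge0$. For $X\in\g^k$ and $v\in\g^{-1}$ we get
$[\theta X-X,v]=\theta[X,v]-[X,v]=0$. Hence $\theta X-X\in\g^k\cap\g^{-1}=0$.
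\end{proof}

\section{Isomorphisms in the $\Z$-graded case}

Let $\cN=\Pi W$ be a second supermanifold, of dimension $s'|r'$, with body $N$.
Put $B=C^\infty(N)$ and let $\h$ be the Lie superalgebra of vector fields on
$\cN$. Its Euler field is again denoted by $\e$. A diffeomorphism
$\phi\colon\cM\to\cN$, for instance one given by a bundle isomorphism $V\to W$,
induces the isomorphism
\[
 \phi_*\colon\g\to\h,\qquad \phi_*X=(\phi^*)^{-1}\circ X\circ\phi^* .
\]

\begin{theorem}\label{graded}
Every degree-preserving isomorphism $\psi\colon\g\to\h$ equals $\phi_*$ for a
vector bundle isomorphism $\phi\colon V\to W$.
\end{theorem}

\begin{proof}
By Proposition~\ref{radical}, $A\e$ is the degree $0$ part of the radical of
$\g_{\bar0}$. Hence $\psi(f\e)=\alpha(f)\e$ for a linear bijection
$\alpha\colon A\to B$. Applying $\psi$ to \eqref{mult} gives
\begin{equation}\label{semi}
 \psi(fv)=\alpha(f)\,\psi(v)\qquad(f\in A,\ v\in\g^{-1}).
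\end{equation}
This forces $\alpha$ to be multiplicative: if $\alpha(f)\alpha(g)=\alpha(u)$, then
$\psi(fgv)=\psi(uv)$ for all $v$, so $u=fg$. By (F2), $\psi$ agrees on $\g^{-1}$
with $\phi_*$ for a bundle isomorphism $\phi\colon V\to W$. Now apply
Lemma~\ref{rigid} to $\phi_*^{-1}\psi$.
\end{proof}

\section{Isomorphisms in the super case}

\subsection{The main theorem}

\begin{lemma}\label{straight}
For every $E\in\e+\n$ there is a diffeomorphism $\tau$ of $\cM$ with
$\tau_*\e=E$.
\end{lemma}

\begin{proof}
As $E-\e$ raises degrees, $E-k$ acts on $\cA^{>k}=\bigoplus_{j>k}\cA^j$
triangularly, with nonzero diagonal entries $j-k$, and so bijectively. For
$a\in\cA^k$ we have $(E-k)a\in\cA^{>k}$. Hence there is a unique
\[
 T(a)\in a+\cA^{>k}\qquad\text{with}\qquad E\,T(a)=k\,T(a).
\]
The resulting linear map $T\colon\cA\to\cA$ is unitriangular, so bijective, and
$ET=T\e$. Since $E$ is an even derivation, uniqueness shows that $T$ preserves
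parity and that $T(ab)=T(a)T(b)$. The construction applies over every open subset
of $M$ and, again by uniqueness, commutes with restrictions. Thus $T$ is an
automorphism of the structure sheaf, and we take $\tau^*=T^{-1}$.
\end{proof}

The following is Theorem 2 of \cite{GKP1}, with the dimension hypothesis imposed
on only one of the two supermanifolds.

\begin{theorem}\label{main}
Let $\cM$ and $\cN$ be smooth supermanifolds of dimensions $s|r$ and $s'|r'$, and
let $\g$ and $\h$ be their Lie superalgebras of vector fields. Assume that
$r'\ge3$, or that $r'=2$ and $s'\ge1$. Then every isomorphism
$\psi\colon\g\to\h$ equals $\phi_*$ for a diffeomorphism $\phi\colon\cM\to\cN$.
\end{theorem}

\begin{proof}
By (F1) we may take $\cM=\Pi V$ and $\cN=\Pi W$. Put $E=\psi(\e)$. Since $\psi$
maps radical to radical, Proposition~\ref{radical} gives
\[
 E=\la\e+Y,\qquad \la\in B,\quad Y\in\h^2\oplus\h^4\oplus\cdots .
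\]
We claim that $\la=1$. Let $P(t)$ and $Q(t)$ be the products of the factors $t-k$
over the odd, respectively even, integers $k$ with $-1\le k\le r$. Then
$P(\ad\e)$ kills $\g_{\bar1}$ and $Q(\ad\e)$ kills $\g_{\bar0}$. Therefore
$P(\ad E)$ kills $\h_{\bar1}$ and $Q(\ad E)$ kills $\h_{\bar0}$. Note that
$\ad(\la\e)$ preserves degrees, while $\ad Y$ raises them.

For $v\in\h^{-1}$, the degree $-1$ component of $P(\ad E)v$ is $P(-\la)v$, by
\eqref{bracket}. Hence $P(-\la)=0$. So $\la$ takes its values in
$\{1,-1,-3,\dots\}$, and in particular it is locally constant.

For $X\in\h^2$, the degree $2$ component of $Q(\ad E)X$ is now $Q(2\la)X$, again
by \eqref{bracket}. By hypothesis, near any point we can take for $X$ one of the
fields $\xi^1\xi^2\partial_{x^1}$ or $\xi^1\xi^2\xi^3\partial_{\xi^1}$. Hence
$Q(2\la)=0$, so $\la\ge0$. This proves the claim.

Lemma~\ref{straight} provides a diffeomorphism $\tau$ of $\cN$ with
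$\tau_*\e=E$. The isomorphism $\tau_*^{-1}\psi$ sends $\e$ to $\e$, so it
preserves degrees. By Theorem~\ref{graded} it is induced by a diffeomorphism, and
hence so is $\psi$.
\end{proof}

\subsection{The remaining dimensions}

Suppose that $\cN=\Pi W$ has odd dimension $1$ or dimension $0|2$, and let
$\psi\colon\g\to\h$ be an isomorphism. The radical of $\h_{\bar0}$ is the abelian
algebra $B\e$, so the radical of $\g_{\bar0}$ is abelian too. Since $\ad\e$ is
injective on $\n$, it follows that $\n=0$. Thus $\cM=\Pi V$ also has odd
dimension $1$ or dimension $0|2$. We have $\g=\g^{-1}\oplus\g^0\oplus\g^1$ and
$\g^1=\Gamma(V^\dagger)$, where
\[
 V^\dagger=V^*\otimes TM\ \text{ if } r=1,\qquad
 V^\dagger=\Lambda^2V^*\otimes V\ \text{ in dimension } 0|2 .
\]
For $X\in\g^{\pm1}$ the term $X(f)\e$ in \eqref{bracket} vanishes, because either
$\cA^1\e=0$ or $f$ is locally constant. Hence
\begin{equation}\label{pm}
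 [f\e,X]=\pm fX\qquad(f\in A,\ X\in\g^{\pm1}),
\end{equation}
and likewise in $\h$. For a smooth function $\mu\colon M\to\{1,-1\}$, let $V_\mu$
be the bundle equal to $V$ where $\mu=1$ and to $V^\dagger$ where $\mu=-1$.

\begin{proposition}\label{low}
In this situation $\psi=\phi_*\psi_0$, where $\phi\colon V\to W$ is a bundle
isomorphism and $\psi_0$ is an automorphism of $\g$ with $\psi_0(\e)=\mu\e$,
$\mu^2=1$. The restriction of $\psi_0$ to $\g^{-1}$ is given by a bundle
isomorphism $V\to V_\mu$ over the identity, and this isomorphism determines
$\psi_0$. One can take $\psi_0=\mathrm{id}$ unless both supermanifolds have
dimension $1|1$ or both have dimension $0|2$.
\end{proposition}

\begin{proof}
By Proposition~\ref{radical}, $\psi(A\e)=B\e$; write $\psi(\e)=\la\e$. As
$(\ad\e)^2$ is the identity on $\g_{\bar1}$, \eqref{pm} gives $\la^2=1$. If
$\la=1$ everywhere, Theorem~\ref{graded} applies and we take
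$\psi_0=\mathrm{id}$. Assume that this is not so.

The space $\psi(\g^{-1})$ is the $(-1)$-eigenspace of $\ad(\la\e)$, which is
$\Gamma(W_\la)$. Define $\alpha$ by $\psi(f\e)=\alpha(f)\la\e$. Then \eqref{mult}
and \eqref{pm} give \eqref{semi} again. As in Theorem~\ref{graded}, $\alpha$ is
multiplicative, and $\psi|_{\g^{-1}}$ is a bundle isomorphism $V\to W_\la$
covering a diffeomorphism $h\colon M\to N$. In particular $s=s'$ and
$\rk W^\dagger=r\ge1$. If $s>0$, then $r=r'=1$ and $\rk W^\dagger=s$, so $s=1$. If
$s=0$, then $\rk W^\dagger$ is $0$ for $r'=1$ and $2$ for $r'=2$, so $r=r'=2$.

In both cases $W^\dagger\simeq W$ over the identity. In dimension $1|1$ this
holds because $TN$ is trivial and a metric identifies $W^*$ with $W$. In
dimension $0|2$ the base is discrete and the ranks agree. Let $\phi$ be the
composite $V\to W_\la\simeq W$. Then $\psi_0=\phi_*^{-1}\psi$ has the stated form,
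with $\mu=\la\circ h$. By Lemma~\ref{rigid} it is determined by its restriction
to $\g^{-1}$.
\end{proof}

Automorphisms reversing $\e$ do exist in dimensions $1|1$ and $0|2$; they are
written out in \cite[Section 4]{GKP2}. In every dimension, however, the Lie
superalgebra determines the supermanifold.

\begin{cor}
Supermanifolds of dimension other than $0|0$ have isomorphic Lie superalgebras of
vector fields exactly when they are diffeomorphic.
\end{cor}

\begin{proof}
A diffeomorphism induces an isomorphism. Conversely, if the algebras are
isomorphic, their odd parts are both nonzero or both zero. In the first case
Theorem~\ref{main} or Proposition~\ref{low} supplies a diffeomorphism. The second
case concerns ordinary manifolds of positive dimension. There the statement is
the classical one, that every isomorphism of their Lie algebras of vector fields
is induced by a diffeomorphism \cite{Ame,Gra78}; it was not used anywhere above.
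\end{proof}

\end{document}
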